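\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{float,tabularx,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\bm}{\mathbf m}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fix}{Fix}

\title{\textbf{Real Forms of Products of Projective Spaces:\\ Hamiltonian Volume Minimization and Rigidity}}
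\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We use a Lagrangian analogue of the moderation method to solve Oh's volume minimization problem for all real forms of products of complex projective spaces. Every such real form has least volume in its Hamiltonian isotopy class, and every minimizer is congruent to it. In particular, the product of equators in $(S^2)^n$ is Hamiltonian volume-minimizing for all $n$. This extends the theorems of Kleiner--Oh for $\RP^n$ and of Iriyeh--Ono--Sakai for $S^1\times S^1$ \cite{Oh90,IOS03}.
\end{abstract}

\noindent\textbf{Keywords.} Hamiltonian volume-minimizing; Real forms; Segre varieties; moderation.

\noindent\textbf{2020 Mathematics Subject Classification.} 53D12, 53C65, 49Q05, 53C42.

\tableofcontents

\section{Introduction}

A basic variational problem in K\"ahler geometry, posed by Oh \cite{Oh90,Oh93}, is to find the Lagrangian submanifolds that have least volume among their Hamiltonian deformations. Calibrations \cite{HL82} are of limited use, because many of the natural candidates are null-homologous. The known proofs for such candidates combine a Lagrangian intersection theorem with an integral-geometric formula \cite{Oh90,IOS03,IST13}.

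\begin{definition}[Hamiltonian volume minimization]
A closed Lagrangian submanifold $L$ of a K\"ahler manifold $M$ is \emph{Hamiltonian volume-minimizing} if
\[
\vol(\varphi(L))\ge\vol(L)\qquad\text{for every }\varphi\in\Ham(M).
\]
\end{definition}

\begin{definition}[Real forms]
A \emph{real form} of a compact Hermitian symmetric space is the nonempty fixed point set of an antiholomorphic involutive isometry. It is a totally geodesic Lagrangian submanifold. Two examples are
\begin{equation}\label{eq:blocks}
\RP^n\subset\CP^n,\qquad
\Delta_n:=\{([z],[\bar z])\}\subset\CP^n\times\CP^n.
\end{equation}
\end{definition}

The real forms of a product of complex projective spaces are exactly the products of the examples \eqref{eq:blocks}, up to congruence. Among them is the real Segre variety inside the complex one,
\begin{equation}\label{eq:segre}
\RP^{n_1}\times\cdots\times\RP^{n_s}\subset\CP^{n_1}\times\cdots\times\CP^{n_s}.
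\end{equation}
When every $n_j=1$, this is the product of equators in $(S^2)^s$.

Kleiner and Oh proved that $\RP^n$ is Hamiltonian volume-minimizing \cite{Oh90}. Iriyeh, Ono and Sakai did the same for $S^1\times S^1\subset S^2\times S^2$ \cite{IOS03}. Iriyeh, Sakai and Tasaki treated the Lagrangian sphere in the complex quadric $Q_n$ \cite{IST13}; in even dimensions it is calibrated \cite{GMZ89}.

These results do not pass formally to products. A round circle in $\C$ is Hamiltonian volume-minimizing by the isoperimetric inequality, yet most products of three round circles in $\C^3$ are not \cite{Viterbo00,IO16}. This leaves the following cases of Oh's problem.

\begin{question}\label{q:min}
Are the real Segre varieties \eqref{eq:segre}, and more generally all real forms of products of complex projective spaces, Hamiltonian volume-minimizing?
\end{question}

\begin{question}\label{q:rigid}
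If so, which Hamiltonian deformations attain the minimum?
\end{question}

Table~\ref{tab:status} compares our results with earlier ones. Here ``open'' means that we know of no earlier proof.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{
  >{\raggedright\arraybackslash}p{0.34\textwidth}
  >{\raggedright\arraybackslash}p{0.29\textwidth}
  >{\raggedright\arraybackslash}X}
\toprule
Real form & Earlier status & Proved here \\
\midrule
$\RP^n\subset\CP^n$ & Minimizing by \cite{Oh90} & Recovered \\
$S^1\times S^1\subset S^2\times S^2$ & Minimizing by \cite{IOS03} & Recovered \\
Products of $\Delta_n$'s & Minimizing by Wirtinger's inequality & Recovered \\
$(S^1)^s\subset(S^2)^s$, $s\ge3$ & Open & Minimizing and rigid \\
Other real Segre varieties & Open & Minimizing and rigid \\
Products of $\RP^n$'s and $\Delta_m$'s & Open & Minimizing and rigid \\
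$(S^n)^s\subset(Q_n)^s$, $n\ge3$ & Known for $s=1$ \cite{GMZ89,IST13} & Minimizing for all $s$ \\
\bottomrule
\end{tabularx}
\caption{Hamiltonian volume minimization for products of real forms.}
\label{tab:status}
\end{table}

\paragraph{Main results.}
Theorem~\ref{thm:main} answers Question~\ref{q:min} affirmatively. The number of factors, their dimensions, and the scales of their Fubini--Study metrics are arbitrary. For instance, every Hamiltonian image of the product of equators in a product of $s$ unit spheres has volume at least $(2\pi)^s$. Theorem~\ref{thm:rigid} answers Question~\ref{q:rigid}: equality holds only for images of the real form under holomorphic isometries.

The method resembles that of Cui, Jiao and Zhu \cite{CJZ26}, who applied Liu's moderation criterion \cite{Liu26} to real determinantal cones. They use the homogeneity of the Gauss image to write an averaged projection as the mean absolute value of a determinant. They then show that the tangent planes maximize this mean and that no cancellation occurs. Our argument has a similar structure, with Lagrangian planes in place of arbitrary planes and the Arnold--Givental inequality in place of mod $2$ homology.

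The main new step is Theorem~\ref{thm:product}: a product of Lagrangian moderations is again one. A tangent plane of a competitor need not split along the factors. However, a Lagrangian plane is represented by a symmetric unitary matrix, and a suitable Schur complement of such a matrix is again symmetric and unitary. We can therefore integrate out the factors one at a time without losing sharpness. The same device gives the sharp inequality for $\Delta_n$.

The Clifford tori in $\CP^n$ and $\C^n$, $n\ge2$, are not real forms, and we make no claim about Oh's conjecture for them.

\paragraph{Organization.}
Section~\ref{sec:criterion} states the Lagrangian moderation criterion. Section~\ref{sec:product} shows that its conditions are preserved by products. Section~\ref{sec:projective} verifies them for $\RP^n$ and $\Delta_n$ and proves the minimization theorem. Section~\ref{sec:rigid} determines the equality case. Section~\ref{sec:quadric} adds quadric factors.

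\section{A moderation criterion for Lagrangian submanifolds}\label{sec:criterion}

Let $M$ be a compact Hermitian symmetric space of compact type and complex dimension $d$. Let $G$ be the identity component of its isometry group. Since $M$ is simply connected, $G\subset\Ham(M)$. Let $L\subset M$ be a real form. It is connected, and its stabilizer in $G$ acts transitively on it. Fix $o\in L$, let $K\subset G$ be the isotropy group of $o$, and put
\[
b(L):=\dim H_*(L;\Z_2).
\]
All Haar measures have total mass one. For two $d$-planes $E,W\subset T_oM$, we write $\abs{W\wedge E}$ for the norm of the wedge product of unit simple $d$-vectors representing them.

For a Lagrangian plane $W\subset T_oM$, set
\begin{equation}\label{eq:I}
I_L(W):=\int_K\abs{W\wedge k(T_oL)}\,dk.
\end{equation}
This function is $K$-invariant. It therefore extends to a continuous $G$-invariant function of the Lagrangian planes at all points of $M$.

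\begin{definition}[Lagrangian moderation]\label{def:moderation}
The real form $L$ is a \emph{Lagrangian moderation} if
\begin{align}
I_L(T_oL)&=\max\{I_L(W):W\subset T_oM\text{ Lagrangian}\},\label{eq:M1}\\
\#(L\cap gL)&=b(L)\quad\text{for almost every }g\in G.\label{eq:M2}
\end{align}
\end{definition}

For a Lagrangian plane $E$, the number $\abs{W\wedge E}$ is the Jacobian of the orthogonal projection of $W$ to $JE$. The complex structure $J$ of $T_oM$ belongs to $K$. Thus $I_L$ averages the projections onto the tangent planes of the copies of $L$, like the functional in \cite{Liu26,CJZ26}. Condition \eqref{eq:M2} replaces the absence of cancellation there. It is the tightness property of \cite{Oh91}, and we check it directly in every case that we use.

We say that $L$ satisfies the \emph{Arnold--Givental inequality} if
\begin{equation}\label{eq:AG}
\#(\varphi(L)\cap L)\ge b(L)\qquad\text{whenever }\varphi\in\Ham(M)\text{ and }\varphi(L)\pitchfork L.
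\end{equation}
The following criterion is the argument of Kleiner and Oh \cite{Oh90}, in the form used in \cite{IOS03,IST13}.

\begin{theorem}\label{thm:criterion}
Let $L$ be a Lagrangian moderation satisfying \eqref{eq:AG}, and let $N=\varphi(L)$ with $\varphi\in\Ham(M)$. Then $\vol(N)\ge\vol(L)$. If equality holds, every tangent plane of $N$ maximizes $I_L$.
\end{theorem}

\begin{proof}
All tangent planes of $L$ are congruent under $G$. Hence the Poincar\'e formula for homogeneous spaces \cite[\S3]{Howard93} reads
\begin{equation}\label{eq:poincare}
\int_G\#(N\cap gL)\,dg=c\int_NI_L(T_xN)\,d\vol(x),\qquad c=\frac{\vol(L)}{\vol(M)}.
\end{equation}
Taking $N=L$ and using \eqref{eq:M2} gives $b(L)=c\,I_L(T_oL)\vol(L)$. In particular, $I_L(T_oL)>0$.

For general $N$, the submanifolds $N$ and $gL$ are transverse for almost every $g$. Applying \eqref{eq:AG} to $g^{-1}\varphi$, and then \eqref{eq:poincare} and \eqref{eq:M1}, we get
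\[
c\,I_L(T_oL)\vol(L)=b(L)\le c\int_NI_L(T_xN)\,d\vol(x)\le c\,I_L(T_oL)\vol(N).
\]
This is the asserted inequality. In the equality case, the continuous function $I_L(T_xN)$ equals its upper bound everywhere.
\end{proof}

\section{Products of Lagrangian moderations}\label{sec:product}

In this section we turn \eqref{eq:M1} into a matrix inequality and prove that it is preserved by products.

\subsection{The Lagrangian Gauss map}

Put
\[
\cD_d:=\{A\in M_{d}(\C):A^T=A,\ \|A\|\le1\},\qquad\cS_d:=\cD_d\cap U(d),
\]
where $\|\cdot\|$ is the operator norm. By the Takagi factorization, each $A\in\cD_d$ can be written as
\begin{equation}\label{eq:takagi}
A=u\diag(t_1,\dots,t_d)u^T,\qquad u\in U(d),\quad 0\le t_j\le1.
\end{equation}
The Lagrangian planes of $\C^d$ are the planes $u\R^d$ with $u\in U(d)$. The map $u\R^d\mapsto uu^T$ is a bijection from the set of these planes to $\cS_d$. Let $\Lambda_U$ be the plane corresponding to $U$. Then $k\Lambda_U=\Lambda_{kUk^T}$ for $k\in U(d)$.

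\begin{lemma}\label{lem:wedge}
For $U,V\in\cS_d$, we have $\abs{\Lambda_U\wedge\Lambda_V}=2^{-d}\abs{\det(U-V)}$.
\end{lemma}

\begin{proof}
Write $U=uu^T$ and $V=vv^T$. The left side is the Jacobian of the projection of $v^*u\R^d$ to $i\R^d$, which equals $\abs{\det\operatorname{Im}(v^*u)}$. The result follows from
\[
v\bigl(2i\operatorname{Im}(v^*u)\bigr)u^T=v(v^*u-v^T\bar u)u^T=U-V.\qedhere
\]
\end{proof}

For a probability measure $\mu$ on $\cS_d$, define
\[
F_\mu(A):=\int\abs{\det(A-V)}\,d\mu(V)\quad(A\in\cD_d),\qquad
\bm(\mu):=\max_{U\in\cS_d}F_\mu(U).
\]
Identify $T_oM$ unitarily with $\C^d$, and write $T_oL=\Lambda_{U_0}$. The \emph{Gauss measure} $\mu_L$ is the image of the Haar measure of $K$ under $k\mapsto kU_0k^T$. Lemma~\ref{lem:wedge} gives
\begin{equation}\label{eq:IF}
I_L(\Lambda_U)=2^{-d}F_{\mu_L}(U).
\end{equation}
Thus \eqref{eq:M1} is equivalent to $F_{\mu_L}(U_0)=\bm(\mu_L)$.

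For measures $\mu$ on $\cS_p$ and $\nu$ on $\cS_q$, let $\mu\oplus\nu$ be the image of their product under the block sum $(V,W)\mapsto V\oplus W$. The isotropy group of a product is the product of the isotropy groups, so
\begin{equation}\label{eq:gauss-product}
\mu_{L_1\times L_2}=\mu_{L_1}\oplus\mu_{L_2}.
\end{equation}

\subsection{The product inequality}

The first lemma rests on a classical fact: the symplectic reduction of a Lagrangian plane is Lagrangian. In our coordinates this reduction is a Schur complement.

\begin{lemma}\label{lem:schur}
Let
\[
U=\begin{pmatrix}A&B\\B^T&D\end{pmatrix}\in\cS_{p+q},
\]
where $A$ has size $p$. For every $V\in\cS_p$ and every probability measure $\nu$ on $\cS_q$,
\begin{equation}\label{eq:schur}
\int\abs{\det(U-V\oplus W)}\,d\nu(W)\le\abs{\det(A-V)}\,\bm(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $A-V$ is invertible. The matrix
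\[
U':=D-B^T(A-V)^{-1}B
\]
is symmetric and does not depend on $W$, and
\[
\det(U-V\oplus W)=\det(A-V)\det(U'-W).
\]
Given $y\in\C^q$, put $x=-(A-V)^{-1}By$. Then $U(x,y)=(Vx,U'y)$. Both $U$ and $V$ preserve norms, so $\abs{U'y}=\abs y$. Hence $U'\in\cS_q$ and $F_\nu(U')\le\bm(\nu)$. This gives \eqref{eq:schur}.

Now suppose that $Ax=Vx$ for some $x\ne0$. Then $\abs{Ax}=\abs x$. Since $U(x,0)=(Ax,B^Tx)$ also has norm $\abs x$, we get $B^Tx=0$. Thus $(x,0)$ lies in the kernel of $U-V\oplus W$ for every $W$, and both sides of \eqref{eq:schur} vanish.
\end{proof}

The block $A$ lies in $\cD_p$, but it is usually not unitary. The next lemma shows that this costs nothing.

\begin{lemma}\label{lem:max}
Let $\mu$ be a probability measure on $\cS_d$ and let $u\in U(d)$. The function
\begin{equation}\label{eq:h}
h(z_1,\dots,z_d):=F_\mu\bigl(u\diag(z_1,\dots,z_d)u^T\bigr),\qquad\abs{z_j}\le1,
\end{equation}
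is convex in each variable separately. Consequently, $F_\mu\le\bm(\mu)$ on $\cD_d$.
\end{lemma}

\begin{proof}
The integrand is the absolute value of $\det(\diag(z)-u^{-1}Vu^{-T})$, and this determinant is affine in each $z_j$. So $h$ is separately convex. It therefore attains its maximum at a point where every $\abs{z_j}=1$. At such a point the matrix in \eqref{eq:h} belongs to $\cS_d$. The last assertion now follows from \eqref{eq:takagi}.
\end{proof}

\begin{proposition}\label{prop:product}
Let $\mu=\mu_1\oplus\cdots\oplus\mu_s$, where $\mu_j$ is a probability measure on $\cS_{d_j}$. Then
\begin{equation}\label{eq:mult}
\bm(\mu)=\bm(\mu_1)\cdots\bm(\mu_s).
\end{equation}
Moreover, if $U\in\cS_{d_1+\cdots+d_s}$ has diagonal blocks $A_1,\dots,A_s$, then for each $j$,
\begin{equation}\label{eq:block-bound}
F_\mu(U)\le F_{\mu_j}(A_j)\prod_{i\ne j}\bm(\mu_i).
\end{equation}
\end{proposition}

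\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Move the $j$th block to the first position and let $\nu=\bigoplus_{i\ne j}\mu_i$. By induction, $\bm(\nu)=\prod_{i\ne j}\bm(\mu_i)$. Integrating \eqref{eq:schur} in $V$ against $\mu_j$ gives \eqref{eq:block-bound}. Lemma~\ref{lem:max} then gives ``$\le$'' in \eqref{eq:mult}. A block sum of maximizers of the functions $F_{\mu_j}$ attains this bound.
\end{proof}

\begin{theorem}\label{thm:product}
If $L_j\subset M_j$, $1\le j\le s$, are Lagrangian moderations, then so is
\[
L_1\times\cdots\times L_s\subset M_1\times\cdots\times M_s.
\]
\end{theorem}

\begin{proof}
Write $L$ for the product. Its tangent plane at $o$ is represented by a block sum of maximizers of the functions $F_{\mu_{L_j}}$. Hence \eqref{eq:M1} follows from \eqref{eq:IF}, \eqref{eq:gauss-product} and \eqref{eq:mult}. For almost every $g=(g_1,\dots,g_s)$, the K\"unneth formula gives
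\[
\#(L\cap gL)=\prod_j\#(L_j\cap g_jL_j)=\prod_jb(L_j)=b(L).\qedhere
\]
\end{proof}

\section{The real forms of a product of projective spaces}\label{sec:projective}

In this section and the next, $M$ is a finite product of complex projective spaces. Each factor carries an arbitrary positive multiple of the Fubini--Study metric.

We first recall why the real forms of $M$ are products of the examples \eqref{eq:blocks}. An antiholomorphic involutive isometry permutes the irreducible factors. On a factor that it preserves, it has the form $[z]\mapsto[U\bar z]$, where $U$ is unitary and $U\bar U$ is scalar. The existence of a fixed point forces $U\bar U=I$. Then $U$ is symmetric, so $U=uu^T$ with $u$ unitary, and the fixed set is $u\RP^n$. On a pair of factors that it exchanges, the fixed set is the graph of an antiholomorphic isometry. This graph is congruent to $\Delta_n$.

After reordering the factors and applying an element of $G$, we may therefore write
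\begin{equation}\label{eq:decomp}
L=L_1\times\cdots\times L_s\subset M_1\times\cdots\times M_s=M,
\end{equation}
where each \emph{block} $L_j\subset M_j$ is one of those in Table~\ref{tab:blocks}.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Block & Isotropy group & $b(L_j)$ & Gauss measure \\
\midrule
$\RP^n\subset\CP^n$ & $U(n)$ & $n+1$ & $\sigma_n$ on $\cS_n$ \\
$\Delta_n\subset\CP^n\times\CP^n$ & $U(n)\times U(n)$ & $n+1$ & $\tau_n$ on $\cS_{2n}$ \\
\bottomrule
\end{tabular}
\caption{The two kinds of blocks.}
\label{tab:blocks}
\end{table}

\subsection{The Gauss measures of the blocks}

The measure $\sigma_n$ is the $U(n)$-invariant probability measure on $\cS_n$. Its support is all of $\cS_n$, and $F_{\sigma_n}$ is constant on $\cS_n$ by transitivity.

For $u\in U(n)$, put
\[
V_u:=\begin{pmatrix}0&u\\u^T&0\end{pmatrix}\in\cS_{2n}.
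\]
The tangent plane $\{(z,\bar z)\}$ of $\Delta_n$ is $\Lambda_{V_I}$. The isotropy group acts by
\begin{equation}\label{eq:action}
(k_1\oplus k_2)V_u(k_1\oplus k_2)^T=V_{k_1uk_2^T}.
\end{equation}
Thus $\tau_n$ is the image of the Haar measure of $U(n)$ under $u\mapsto V_u$.

\subsection{Verification of the two conditions}

Condition \eqref{eq:M1} for $\RP^n$ holds because $F_{\sigma_n}$ is constant on $\cS_n$. For $\Delta_n$ we remove one complex dimension at a time. When $U=V_I$, the argument reduces to the recursive computation of the moments of $\abs{\det(I-u)}$ in \cite{BHNY08}.

\begin{proposition}\label{prop:diagonal}
For every $U\in\cS_{2n}$,
\begin{equation}\label{eq:diagonal}
F_{\tau_n}(U)=\int_{U(n)}\abs{\det(U-V_u)}\,du\le n+1.
\end{equation}
Equality holds if and only if $U=V_v$ for some $v\in U(n)$.
\end{proposition}

\begin{proof}
We have $\det(I-u)=\sum_{k=0}^n(-1)^k\operatorname{tr}\Lambda^ku$, and these $n+1$ characters are orthonormal. Hence
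\[
F_{\tau_n}(V_v)=\int_{U(n)}\abs{\det(I-u)}^2du=n+1.
\]
We prove the inequality and the converse by induction on $n$.

Let $n=1$ and $U=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Unitarity gives $\abs a^2=\abs c^2=1-\abs b^2$. Therefore
\[
F_{\tau_1}(U)=\int_{U(1)}\abs{ac-(b-u)^2}\,du\le\abs{ac}+\abs b^2+1=2.
\]
If $a\ne0$, then $\abs b<1$, so $(b-u)^2$ takes every argument and the inequality is strict. If $a=0$, then $U=V_b$.

Now let $n\ge2$, and write $U=\left(\begin{smallmatrix}A&B\\B^T&D\end{smallmatrix}\right)$ with blocks of size $n$. A complex quadratic form in at least two variables has a nontrivial zero. Choose a unit vector $e$ with $e^TAe=0$, and a matrix $k\in U(n)$ with first row $e^T$. By \eqref{eq:action}, we may replace $U$ by $(k\oplus I)U(k\oplus I)^T$. Thus we may assume that
\begin{equation}\label{eq:null}
A_{11}=0.
\end{equation}
For $w\in U(n)$, define
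\[
U_w:=(I\oplus w)U(I\oplus w)^T,\qquad
P(w):=\int_{U(n-1)}\abs{\det(U_w-V_{1\oplus u'})}\,du'.
\]
By \eqref{eq:action}, the integrand equals $\abs{\det(U-V_u)}$ with $u=(1\oplus u')\bar w$. This matrix is Haar distributed when $w$ is. Consequently,
\[
F_{\tau_n}(U)=\int_{U(n)}P(w)\,dw.
\]

List the coordinates $1$ and $n+1$ first. Then $V_{1\oplus u'}$ becomes $V_1\oplus V_{u'}$, where $V_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By \eqref{eq:null}, the leading $2\times2$ block of $U_w$ is
\[
\begin{pmatrix}0&\beta(w)\\\beta(w)&*\end{pmatrix},\qquad\beta(w):=\sum_{j=1}^nB_{1j}w_{1j}.
\]
The induction hypothesis gives $\bm(\tau_{n-1})=n$. Hence Lemma~\ref{lem:schur} yields
\begin{equation}\label{eq:P}
P(w)\le n\abs{1-\beta(w)}^2.
\end{equation}
Let $\rho\le1$ be the norm of the first row of $B$. The first row of $w$ is uniformly distributed on the unit sphere. So $\beta$ has mean zero and $\abs\beta^2$ has mean $\rho^2/n$. Integrating \eqref{eq:P} gives
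\[
F_{\tau_n}(U)\le n+\rho^2\le n+1.
\]

Suppose that equality holds. Then $\rho=1$, and by continuity \eqref{eq:P} is an equality for every $w$. Choose $w$ with $\beta(w)=-1$. Since $U_w$ is unitary and symmetric, it equals $(-V_1)\oplus U'$ in the reordered coordinates, for some $U'\in\cS_{2n-2}$. Equality in \eqref{eq:P} now reads $4F_{\tau_{n-1}}(U')=4n$. By induction, $U'=V_{v'}$. Thus $U_w=V_{(-1)\oplus v'}$ in the original coordinates, and \eqref{eq:action} shows that $U$ has the required form.
\end{proof}

The second condition is a known property of real forms; see \cite{TT12}. For our blocks it is an eigenvector count.

\begin{proposition}\label{prop:tight}
Both $\RP^n$ and $\Delta_n$ satisfy \eqref{eq:M2}.
\end{proposition}

\begin{proof}
Let $g\in U(n+1)$. The real form $g\RP^n$ is the fixed set of $[z]\mapsto[gg^T\bar z]$. Hence $\RP^n\cap g\RP^n$ consists of the real eigenlines of $gg^T$. The real and imaginary parts of this symmetric unitary matrix are commuting real symmetric matrices, so it has a real eigenbasis. Its eigenvalues are simple for almost every $g$, which gives $n+1$ points.

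For $g_1,g_2\in U(n+1)$, the point $([g_1z],[g_2\bar z])$ lies in $\Delta_n$ exactly when $z$ is an eigenvector of $\bar g_2^{-1}g_1$. Again there are $n+1$ such points for almost every pair.
\end{proof}

Together with Theorem~\ref{thm:product}, these statements give the following.

\begin{proposition}\label{prop:moderation}
Every real form of a product of complex projective spaces is a Lagrangian moderation.\qed
\end{proposition}

\subsection{Hamiltonian volume minimization}

The inequality \eqref{eq:AG} for $\RP^n$ is due to Givental \cite{Givental89}. We need the linear case of Frauenfelder's extension to symplectic quotients, which has no monotonicity assumption.

\begin{theorem}[{Frauenfelder; see \cite[Theorem A]{Frauenfelder04}}]\label{thm:frauenfelder}
Let a torus $T$ act unitarily on $\C^m$ with a proper moment map $\Phi$, and suppose that it acts freely on $\Phi^{-1}(0)$. Let $R$ be an antiunitary involution that normalizes $T$ and preserves $\Phi^{-1}(0)$. Then the image of $\Fix(R)\cap\Phi^{-1}(0)$ in $\Phi^{-1}(0)/T$ satisfies \eqref{eq:AG}.
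\end{theorem}

\begin{theorem}\label{thm:main}
Let $M$ be a finite product of complex projective spaces, each with a positive multiple of the Fubini--Study metric. Then every real form $L\subset M$ is Hamiltonian volume-minimizing.
\end{theorem}

\begin{proof}
The manifold $M=\prod_i\CP^{n_i}$ is the symplectic quotient of $\bigoplus_i\C^{n_i+1}$ by the torus whose $i$th circle acts by scalars on the $i$th summand. Up to sign, the moment map has components $\frac12(\abs{z_i}^2-r_i^2)$, where $r_i>0$ fixes the scale of the $i$th factor. This map is proper, and the torus acts freely on its zero set.

Write $L$ as in \eqref{eq:decomp}. Define $R$ by $z\mapsto\bar z$ on the summand belonging to a block $\RP^n$, and by $(z,w)\mapsto(\bar w,\bar z)$ on the two summands belonging to a block $\Delta_n$. The two radii in the latter block are equal. Thus $R$ satisfies the hypotheses of Theorem~\ref{thm:frauenfelder}, and the resulting Lagrangian submanifold is $L$. So $L$ satisfies \eqref{eq:AG}. Proposition~\ref{prop:moderation} and Theorem~\ref{thm:criterion} finish the proof.
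\end{proof}

\section{Rigidity of the minimizers}\label{sec:rigid}

We now answer Question~\ref{q:rigid}. We first show that the tangent planes of a minimizer split along the blocks. It follows that the minimizer is a product, and its factors can be identified separately.

\begin{lemma}\label{lem:strict}
Let $\mu$ be $\sigma_n$ or $\tau_n$, and let $d$ be $n$ or $2n$ accordingly. If $A\in\cD_d$ and $F_\mu(A)=\bm(\mu)$, then $A\in\spt\mu$. In particular, $A$ is unitary.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:diagonal}, it is enough to show that $A$ is unitary. Otherwise write $A$ as in \eqref{eq:takagi} with $t_1<1$, and let $h$ be the function \eqref{eq:h}. By Lemma~\ref{lem:max}, the convex function $z\mapsto h(z,t_2,\dots,t_d)$ attains its maximum over the closed unit disc at an interior point. It is therefore identically equal to $\bm(\mu)$.

Suppose that $\mu=\sigma_n$. Write
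\[
\det\bigl(\diag(z,t_2,\dots,t_d)-u^{-1}Vu^{-T}\bigr)=a(V)z+c(V).
\]
The mean of $\abs{az+c}$ over the unit circle is at least $\abs c$, with equality only if $a=0$. Comparing the value of $h$ at $z=0$ with its mean on the circle, we see that $a$ vanishes on $\spt\sigma_n=\cS_n$. But $a(-uu^T)=\prod_{j\ge2}(1+t_j)\ne0$, a contradiction.

Suppose that $\mu=\tau_n$. Each $t_j$ is a convex combination of $1$ and $-1$ with positive weight on $1$. By separate convexity, the equalities $h(\pm1,t_2,\dots,t_d)=\bm(\mu)$ imply $h(\pm1,1,\dots,1)=\bm(\mu)$. We obtain two unitary maximizers whose difference has rank one. By Proposition~\ref{prop:diagonal}, they are $V_v$ and $V_{v'}$ for some $v,v'$. This is impossible, since $V_v-V_{v'}$ has even rank.
\end{proof}

\begin{lemma}\label{lem:split}
Let $L$ be as in \eqref{eq:decomp}, and let $N\subset M$ be a closed connected embedded Lagrangian submanifold all of whose tangent planes maximize $I_L$. Then
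\[
N=N_1\times\cdots\times N_s
\]
for closed connected Lagrangian submanifolds $N_j\subset M_j$. If $L_j=\Delta_n$, then $N_j$ is congruent to $\Delta_n$.
\end{lemma}

\begin{proof}
Move a tangent plane of $N$ to $o$ by an element of $G$, and let $U$ be its matrix. By \eqref{eq:mult}, \eqref{eq:block-bound} and Lemma~\ref{lem:max}, each diagonal block $A_j$ satisfies $F_{\mu_{L_j}}(A_j)=\bm(\mu_{L_j})$. Lemma~\ref{lem:strict} shows that $A_j\in\spt\mu_{L_j}$. As $U$ and all the $A_j$ are unitary, the off-diagonal blocks of $U$ vanish. Thus every tangent plane of $N$ is a direct sum of Lagrangian planes tangent to the $M_j$.

The projection $N\to M_j$ therefore has constant rank $d_j=\dim_\C M_j$. By the rank theorem, a small piece of $N$ lies in a product of submanifolds of dimensions $d_j$. Since $\dim N=\sum d_j$, the manifold $N$ is locally equal to such a product.

Fix $j$ and write a point of $N$ as $x=(x_j,x')$. The slice $\{y\in M_j:(y,x')\in N\}$ is a closed $d_j$-dimensional submanifold. Let $N_j(x)$ be its component through $x_j$. Near each point $(y,x')$ with $y\in N_j(x)$, the manifold $N$ is the product of the slice with a germ of a submanifold at $x'$. This germ is locally constant in $y$, hence constant. By compactness it has a representative $P'$ with $N_j(x)\times P'\subset N$. It follows that $N_j(x)$ is locally constant in $x$, and so equals a fixed submanifold $N_j$. Now $N$ is open and closed in the connected manifold $\prod_jN_j$, so the two agree.

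If $L_j=\Delta_n$, each tangent plane of $N_j$ has the form $\Lambda_{V_v}$, which is the graph of an antiunitary map. The projection of $N_j$ to the first copy of $\CP^n$ is then a covering, hence a diffeomorphism. So $N_j$ is the graph of an antiholomorphic isometry and is congruent to $\Delta_n$.
\end{proof}

We use two standard facts about the mean curvature form $\alpha=\omega(H,\cdot)$ of a closed Lagrangian submanifold \cite{Oh90,Oh93}. It is closed when the ambient manifold is K\"ahler--Einstein. It is coclosed when the volume is stationary under Hamiltonian deformations.

\begin{theorem}\label{thm:rigid}
In the setting of Theorem~\ref{thm:main}, suppose that $\varphi\in\Ham(M)$ and $\vol(\varphi(L))=\vol(L)$. Then $\varphi(L)=gL$ for some $g\in G$.
\end{theorem}

\begin{proof}
Put $N=\varphi(L)$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:split}, we have $N=\prod_jN_j$, and only the blocks $L_j=\RP^n$ remain to be treated. Hamiltonian deformations of $N_j$ give Hamiltonian deformations of the minimizer $N$. Hence the mean curvature form $\alpha_j$ of $N_j\subset\CP^n$ is coclosed, and therefore harmonic.

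\medskip\noindent
\textbf{Step 1. The blocks with $n=1$.} Here $N_j$ has constant geodesic curvature, so it is a round circle. If it were a small circle, some great circle would miss it. Then $N\cap gL$ would be empty for some $g$, contrary to \eqref{eq:AG}. Thus $N_j$ is a great circle.

\medskip\noindent
\textbf{Step 2. The other factors are minimal.} Suppose that $a$ of the blocks are $\RP^1$, and that $a'$ of them are $\RP^n$ with $n\ge2$. Then
\[
\prod_j\pi_1(N_j)\cong\pi_1(L)\cong\Z^a\times\Z_2^{a'}.
\]
The circles from Step~1 account for the whole rank of this abelian group. So each remaining $\pi_1(N_j)$ is finite, and its elements have order at most two. In particular $H^1(N_j;\R)=0$. Hence $\alpha_j=0$ and $N_j$ is minimal.

\medskip\noindent
\textbf{Step 3. Lifting to the sphere.} Let $L_j=\RP^n$ with $n\ge2$. Rescale this factor so that the Hopf map from the unit sphere $S^{2n+1}$ is a Riemannian submersion. The Hopf connection is flat over the Lagrangian $N_j$, and by Step~2 its holonomy lies in $\{\pm1\}$. A horizontal leaf $\widetilde N_j$ is thus a closed minimal Legendrian submanifold of $S^{2n+1}$, and it covers $N_j$ isometrically with at most two sheets.

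By the monotonicity formula for its cone, a closed minimal $n$-dimensional submanifold of the unit sphere has volume at least $\vol(S^n)$, with equality only for a great sphere. Therefore
\begin{equation}\label{eq:lift}
\vol(N_j)\ge\tfrac12\vol(\widetilde N_j)\ge\tfrac12\vol(S^n)=\vol(\RP^n).
\end{equation}
We now know that $\vol(N_j)\ge\vol(L_j)$ for every block. The products of the two sides are equal, so equality holds throughout \eqref{eq:lift}. Hence $\widetilde N_j$ is a Legendrian great sphere, that is, the unit sphere of a Lagrangian subspace of $\C^{n+1}$. Its image $N_j$ is congruent to $\RP^n$.
\end{proof}

\section{Products with quadric factors}\label{sec:quadric}

Theorem~\ref{thm:product} is not restricted to projective spaces. For $n\ge3$, regard the quadric $Q_n$ as the Grassmannian of oriented $2$-planes in $\R^{n+2}$. The planes containing a fixed unit vector $e_0$ form a real form $S^n\subset Q_n$. The next proposition restates the estimate used in \cite{Le93,IST13}.

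\begin{proposition}\label{prop:sphere}
The real form $S^n\subset Q_n$ is a Lagrangian moderation.
\end{proposition}

\begin{proof}
Identify $T_oQ_n$ with $\C^n$ so that $T_oS^n=\R^n$. The isotropy group acts by the matrices $e^{i\theta}k$ with $k\in SO(n)$. Hence the Gauss measure $\mu$ is the uniform measure on the scalar matrices $\zeta I$, $\abs\zeta=1$. If $U\in\cS_n$ has eigenvalues $\lambda_1,\dots,\lambda_n$, H\"older's inequality gives
\[
F_\mu(U)=\int_{U(1)}\prod_{j=1}^n\abs{\lambda_j-\zeta}\,d\zeta\le\int_{U(1)}\abs{1-\zeta}^n\,d\zeta=F_\mu(I).
\]
This is \eqref{eq:M1}. If $ge_0\ne\pm e_0$, then $S^n\cap gS^n$ consists of the plane spanned by $e_0$ and $ge_0$ with its two orientations. This is \eqref{eq:M2}.
\end{proof}

For the intersection bound we use the main theorem of \cite{IST13}. Suppose that a Hermitian symmetric space of compact type is monotone, and that $L_0,L_1$ are transverse real forms with minimal Maslov numbers at least $3$. Then their Floer homology over $\Z_2$ has dimension $\#(L_0\cap L_1)$. The minimal Maslov numbers of $\RP^n$, $\Delta_n$ and $S^n$ are $n+1$, $2n+2$ and $2n$, respectively.

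\begin{theorem}\label{thm:quadric}
Let $L\subset M$ be a product of real forms of the types $\RP^n$, $\Delta_n$ and $S^n\subset Q_n$, where $n$ may vary from factor to factor. Suppose that $M$ is K\"ahler--Einstein and that the minimal Maslov numbers of the factors have greatest common divisor at least $3$. Then $L$ is Hamiltonian volume-minimizing. In particular, this holds for $(S^n)^s\subset(Q_n)^s$ for all $n\ge3$ and $s\ge1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:moderation} and~\ref{prop:sphere} and Theorem~\ref{thm:product}, $L$ is a Lagrangian moderation. The manifold $M$ is monotone, and the minimal Maslov number of $L$ is the stated greatest common divisor. Apply the theorem of \cite{IST13} to $L$ and $gL$ for generic $g\in G$. By \eqref{eq:M2}, their Floer homology has dimension $b(L)$. Its Hamiltonian invariance gives \eqref{eq:AG}, and Theorem~\ref{thm:criterion} applies.
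\end{proof}

\end{document}
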